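\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,bbm,mathrsfs,combelow}
\usepackage[margin=1.1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\ABr}{\mathrm{ABr}}
\newcommand{\AH}{\mathrm{AH}}
\newcommand{\ASBim}{\mathrm{ASBim}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}

\title{The Trace of the affine Hecke category via the Coxeter braid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gorsky and Negu\cb{t} showed that an integral form $\widetilde{\CA}$ of the elliptic Hall algebra surjects onto the sum of the cocenters of the affine Hecke algebras of $GL_n$, and hence onto the $K$-theory of the trace of the affine Hecke category. We give a short proof. The surjectivity and the commutator relation both come from one observation: a crossing which travels once around the closure of the Coxeter braid $T_1\cdots T_{n-1}$ returns with its index raised by one. The proof uses only braid identities and crossing changes, so it also produces generators and exact triangles in the trace category.
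\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

The closure of an affine braid is a link in the thickened torus. For this reason the cocenters:
$$
\Tr(\AH_n)=\AH_n/[\AH_n,\AH_n]
$$
of the affine Hecke algebras model the positive half of the HOMFLY-PT skein algebra of the torus, which Morton and Samuelson (\cite{MS}) related to the elliptic Hall algebra of \cite{BS}. Gorsky and Negu\cb{t} (\cite{GN}) proposed to categorify this picture by the horizontal trace $\Tr(\ASBim_n)$ of the category of affine Soergel bimodules. Their main theorem carries out the proposal for Grothendieck groups, over the ring $\kk=\Z[q^{\pm1}]$.

\bigskip

\textbf{We will deduce that theorem from two identities in the affine braid group.}

\subsection{The two sides}

The source of the homomorphism is the following algebra.

\begin{definition}[\cite{Hecke,GN}]
Let $\widetilde{\CA}$ be the $\Z[q_1^{\pm1},q_2^{\pm1}]$-algebra with a generator $\EE_{\dd}$ for every $n\ge1$ and $\dd=(d_1,\dots,d_n)\in\Z^n$, subject to the relations:
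\begin{equation}
\label{eqn:rel 1}
\EE_{\dd}-q_1q_2\,\EE_{(d_1,\dots,d_i-1,d_{i+1}+1,\dots,d_n)}=(1-q_1)\,\EE_{(d_1,\dots,d_i)}\EE_{(d_{i+1},\dots,d_n)}
\end{equation}
for $1\le i<n$, and:
\begin{equation}
\label{eqn:rel 2}
\big[\EE_{(k)},\EE_{\dd}\big]=(q_2-1)\sum_{i=1}^n
\begin{cases}
\sum_{a=1}^{k-d_i}\EE_{(d_1,\dots,d_{i-1},k-a,d_i+a,d_{i+1},\dots,d_n)}&\text{if }k\ge d_i\\
-\sum_{a=1}^{d_i-k}\EE_{(d_1,\dots,d_{i-1},d_i-a,k+a,d_{i+1},\dots,d_n)}&\text{if }k\le d_i
\end{cases}
\end{equation}
for $k\in\Z$.
\end{definition}

For the target, let $T_1,\dots,T_{n-1}$ and $Y_1,\dots,Y_n$ be the generators of the extended affine braid group (see Section \ref{sec:prelim}). We use the same letter for a braid, its image in $\AH_n$ and its Rouquier complex. Put $Y^{\dd}=Y_1^{d_1}\cdots Y_n^{d_n}$, and let $c=T_1\cdots T_{n-1}$ be the Coxeter braid. Writing $\tr:\AH_n\to\Tr(\AH_n)$ for the projection, we set:
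$$
e_{\dd}=\tr(Y^{\dd}c)\in\Tr(\AH_n),\qquad E_{\dd}=\Tr(Y^{\dd}c)\in\Tr(\ASBim_n).
$$
For $J\subseteq\{1,\dots,n-1\}$, let $T_J$ be the product of the $T_i$ with $i\in J$, in increasing order. Cutting $\dd$ after each position $i<n$ outside $J$ gives vectors $\dd^1,\dots,\dd^r$, and we write:
\begin{equation}
\label{eqn:objects}
E_{\dd^1}\star\cdots\star E_{\dd^r}:=\Tr(Y^{\dd}T_J).
\end{equation}

\subsection{Results}

Let $G$ denote the Grothendieck group. The following statement comprises Theorems 1.11, 1.14 and 2.9 of \cite{GN}.

\begin{theorem}
\label{thm:main}
The assignment $\EE_{(d_1,\dots,d_n)}\mapsto q^{1-n}e_{(d_1,\dots,d_n)}$ defines a surjective homomorphism of $\kk$-algebras:
$$
\widetilde{\CA}\Big|_{(q_1,q_2)\to(q^{-2},q^2)}\twoheadrightarrow\bigoplus_{n=0}^\infty\Tr(\AH_n).
$$
Composing it with the natural maps $\Tr(\AH_n)\to G(\Tr(\ASBim_n))$ gives a surjection:
$$
\widetilde{\CA}\Big|_{(q_1,q_2)\to(q^{-2},q^2)}\twoheadrightarrow\bigoplus_{n=0}^\infty G(\Tr(\ASBim_n)),\qquad
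\EE_{\dd^1}\cdots\EE_{\dd^r}\mapsto q^{r-n}\big[E_{\dd^1}\star\cdots\star E_{\dd^r}\big]
$$
where $n$ is the total length of $\dd^1,\dots,\dd^r$.
\end{theorem}

Here, as in \cite{GN}, the operation $\star$ on the trace categories is defined only on closures of braids, and the last formula is the sense in which the second map is multiplicative. It makes this map an algebra homomorphism for any bilinear product extending \eqref{eqn:objects}.

The proof of Theorem \ref{thm:main} is complete at the end of Section \ref{sec:relations}. In Section \ref{sec:category} we read the same proof in the trace category, and obtain the following.

\begin{theorem}
\label{thm:cat}
Below, $\dd\in\Z^n$ and $k\in\Z$ are arbitrary.
\begin{itemize}
\item[(a)] The objects \eqref{eqn:objects} generate $\Tr(\ASBim_n)$ under cones and shifts.
\item[(b)] For $1\le i<n$, there is a morphism $E_{\dd}\to E_{(d_1,\dots,d_i-1,d_{i+1}+1,\dots,d_n)}$ with cone of the form $[qE\to q^{-1}E]$, where $E=E_{(d_1,\dots,d_i)}\star E_{(d_{i+1},\dots,d_n)}$.
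\item[(c)] There are complexes $G_0,\dots,G_n\in\CK(\ASBim_{n+1})$ with $\Tr(G_0)\simeq E_{(k)}\star E_{\dd}$ and $\Tr(G_n)\simeq E_{\dd}\star E_{(k)}$, and chain maps $G_{i-1}\to G_i$ if $k\ge d_i$ and $G_i\to G_{i-1}$ if $k\le d_i$, mutually inverse if $k=d_i$. The trace of the cone of the $i$-th map is filtered by complexes $[qE_{\dd'}\to q^{-1}E_{\dd'}]$, one for each term $\EE_{\dd'}$ in the $i$-th summand of \eqref{eqn:rel 2}.
\end{itemize}
\end{theorem}

These are Theorems 1.6--1.8 of \cite{GN}, apart from the values of the differentials in (c). Those play no role in Theorem \ref{thm:main}, and we discuss them in Remark \ref{rem:differential}.

\subsection{Comparison with earlier work}

The two identities we use are classical: Artin's relation $cT_j=T_{j+1}c$, and Bernstein's relation (see \cite{Lusztig}).

In \cite{GN}, surjectivity is proved by rewriting all objects in terms of the $Y^{\dd}T_w$, choosing special reduced expressions for $w\in S_n$, and removing letters by induction (Proposition 3.15 and Lemmas 4.1, 4.2 there). This is in the tradition of the reductions to short elements in \cite{Ram,GP,HN}. Our argument has no basis, reduced expressions or length function. The modules $\kk+\kk T_i$ multiply like the generators of the $0$-Hecke monoid, a familiar fact, so Artin's relation holds for them as well. This reduces surjectivity to the single line \eqref{eqn:chain}, an argument we have not seen elsewhere.

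Our proof of \eqref{eqn:rel 1} is essentially that of \cite[Theorem 5.3]{GN}. The idea of proving \eqref{eqn:rel 2} by moving $k$ past one $d_i$ at a time is also taken from \cite{GN}, where it is modeled on \cite{Hecke}. The simplification is to keep the factor $c$ fixed and move a single crossing around it. The commutator then telescopes at once, and the twisted lattices of \cite[Lemmas 5.9--5.11]{GN} give way to one family of braids \eqref{eqn:family}, which treats $k\ge d_i$ and $k\le d_i$ together.

Relation \eqref{eqn:rel 2} has also been established in the elliptic Hall algebra (\cite{Hecke,BHMPS}) and in the double Dyck path algebra (\cite{GGS}). For later developments on the categorical side, see \cite{GN2,BLM}. None of these results is used below.

\section{Affine braids and their traces}
\label{sec:prelim}

\subsection{The affine Hecke algebra}

We use the Bernstein presentation of the extended affine braid group $\ABr_n$. The $T_i$ satisfy the braid relations, the $Y_j$ commute with each other, and:
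\begin{equation}
\label{eqn:ty}
T_i^{-1}Y_i=Y_{i+1}T_i,\qquad T_iY_j=Y_jT_i\quad\text{for }j\ne i,i+1.
\end{equation}
The algebra $\AH_n$ is the quotient of $\kk[\ABr_n]$ by the skein relation:
\begin{equation}
\label{eqn:skein}
T_i-T_i^{-1}=z,\qquad\text{where }z=q-q^{-1}.
\end{equation}
We call the passage from $uT_iv$ to $uT_i^{-1}v$ a \emph{crossing change}, and $uv$ its \emph{smoothing}.

Shifting the indices in the second factor by $n$ defines an algebra homomorphism $\AH_n\otimes\AH_m\to\AH_{n+m}$. It sends $[x,x']\otimes y=[x\otimes y,x'\otimes1]$ to a commutator, and likewise for the other factor. Hence it induces an associative product $\star$ on $\bigoplus_n\Tr(\AH_n)$, whose unit lies in $\AH_0=\kk$. In the notation of \eqref{eqn:objects}, we have:
\begin{equation}
\label{eqn:products}
e_{\dd^1}\star\cdots\star e_{\dd^r}=\tr(Y^{\dd}T_J).
\end{equation}

\subsection{Two identities}

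The first identity holds for $1\le j\le n-2$, by the braid relations:
\begin{equation}
\label{eqn:slide}
cT_j=T_1\cdots T_{j-1}(T_jT_{j+1}T_j)T_{j+2}\cdots T_{n-1}=T_{j+1}c.
\end{equation}
The second is Bernstein's relation, which we prove by a sequence of crossing changes.

\begin{lemma}
\label{lem:bernstein}
Let $k,d\in\Z$, and let $g$ be a monomial in the $Y_l^{\pm1}$ with $l\ne i,i+1$. Then:
$$
gY_i^kY_{i+1}^d\,T_i^{-1}-T_i^{-1}\,gY_i^dY_{i+1}^k=zg\cdot
\begin{cases}
\sum_{a=1}^{k-d}Y_i^{k-a}Y_{i+1}^{d+a}&\text{if }k\ge d\\
-\sum_{a=1}^{d-k}Y_i^{d-a}Y_{i+1}^{k+a}&\text{if }k\le d.
\end{cases}
$$
\end{lemma}

\begin{proof}
For $j\in\Z$, consider the braid:
\begin{equation}
\label{eqn:family}
\beta_j=gY_i^kY_{i+1}^j\,T_i^{-1}\,Y_i^{d-j}.
\end{equation}
Since $Y_iY_{i+1}=(T_iY_{i+1})^2=(Y_{i+1}T_i)^2$ commutes with $T_i$, the left-hand side of the formula is $\beta_d-\beta_k$. By \eqref{eqn:ty} we have $\beta_{j-1}=gY_i^kY_{i+1}^j\,T_i\,Y_i^{d-j}$. Thus $\beta_{j-1}$ becomes $\beta_j$ by one crossing change, and:
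$$
\beta_{j-1}-\beta_j=z\,gY_i^{k+d-j}Y_{i+1}^j.
$$
Now sum over $j=d+1,\dots,k$ if $k\ge d$, and over $j=k+1,\dots,d$ if $k\le d$.
\end{proof}

\subsection{The horizontal trace}
\label{sub:facts}

Let $\ASBim_n$ be the category of extended affine Soergel bimodules over $\C[x_1,\dots,x_n,\delta]$, with grading shift $q$, and let $\CK(\ASBim_n)$ be its bounded homotopy category. Following \cite{GN}, $\Tr(\ASBim_n)$ denotes the pre-triangulated hull of the horizontal trace, without idempotent completion. We need three standard facts, which are also the starting point of \cite{GN}.

\begin{itemize}
\item[(A)] (\cite{Rouquier,MT,Elias}) Every affine braid has a Rouquier complex, well defined up to homotopy equivalence, and products of braids go to tensor products. These complexes generate $\CK(\ASBim_n)$ under cones and shifts.

\item[(B)] There is a chain map $T_i\to T_i^{-1}$ with cone $[q\one\xrightarrow{x_i-x_{i+1}}q^{-1}\one]$, the last term being in homological degree $0$. It is the identity on the Bott--Samelson term common to $T_i=q^{-1}[B_i\to\one]$ and $T_i^{-1}=q^{-1}[q^2\one\to B_i]$.

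\item[(C)] (\cite{GHW}) The functor $\Tr:\CK(\ASBim_n)\to\Tr(\ASBim_n)$ is exact and commutes with $q$. Its image generates the target under cones and shifts, and $\Tr(XX')\simeq\Tr(X'X)$ for all $X,X'$.
\end{itemize}

The $\kk$-linear map sending a braid $\beta$ to $[\Tr(\beta)]$ respects the skein relation by (B), and kills commutators by (C). It therefore induces the natural map:
\begin{equation}
\label{eqn:natural}
\Tr(\AH_n)\twoheadrightarrow G(\Tr(\ASBim_n))
\end{equation}
which is onto by (A) and (C).

\section{The cocenter: Generators}
\label{sec:generators}

The product of two $\kk$-submodules of $\AH_n$ will mean the span of the products of their elements. Let $P$ be the span of all $Y^{\dd}$, and put:
$$
V_i=\kk+\kk T_i=\kk+\kk T_i^{-1}\quad(1\le i<n),\qquad V_n=\kk,\qquad C=V_1\cdots V_{n-1}.
$$
Thus $PC$ is the span of the elements $Y^{\dd}T_J$.

\begin{lemma}
\label{lem:modules}
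We have $CP=PC$, and $CV_j=V_{j+1}C$ for all $1\le j\le n-1$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:bernstein} gives $P+PT_i^{-1}=P+T_i^{-1}P$, that is, $PV_i=V_iP$. Hence $CP=PC$.

Since $T_i^2=1+zT_i$, we have $V_iV_i=V_i$, which settles the case $j=n-1$. For the same reason, if $j\le n-2$ then $V_jV_{j+1}V_j$ is spanned by:
$$
1,\quad T_j,\quad T_{j+1},\quad T_jT_{j+1},\quad T_{j+1}T_j,\quad T_jT_{j+1}T_j
$$
and so is $V_{j+1}V_jV_{j+1}$. Therefore $V_1,\dots,V_{n-1}$ satisfy the braid relations, and the computation \eqref{eqn:slide} applies to them.
\end{proof}

\begin{proposition}
\label{prop:span}
The elements \eqref{eqn:products} span $\Tr(\AH_n)$ over $\kk$.
\end{proposition}

\begin{proof}
Let $A_j$ be the subalgebra generated by $P,V_j,\dots,V_n$, so that $A_1=\AH_n$ and $A_n=P$. For $j<n$ it is the sum of all finite products of $P,V_j,\dots,V_{n-1}$, so Lemma \ref{lem:modules} gives $CA_j\subseteq A_{j+1}C$. Hence:
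\begin{equation}
\label{eqn:chain}
\tr(A_jC)=\tr(CA_j)\subseteq\tr(A_{j+1}C).
\end{equation}
As $1\in C$, we conclude that $\Tr(\AH_n)=\tr(A_1C)\subseteq\tr(A_nC)=\tr(PC)$.
\end{proof}

\section{The cocenter: Relations}
\label{sec:relations}

\subsection{One crossing change}

The first relation is the skein relation at the $i$-th crossing of the Coxeter braid.

\begin{proposition}
\label{prop:rel 1}
For $\dd\in\Z^n$ and $1\le i<n$, we have:
$$
e_{\dd}-e_{(d_1,\dots,d_i-1,d_{i+1}+1,\dots,d_n)}=z\,e_{(d_1,\dots,d_i)}\star e_{(d_{i+1},\dots,d_n)}.
$$
\end{proposition}

\begin{proof}
Write $c=uT_iv$ with $u=T_1\cdots T_{i-1}$ and $v=T_{i+1}\cdots T_{n-1}$. Since $Y_i$ commutes with $v$ and $Y_{i+1}$ commutes with $u$, relation \eqref{eqn:ty} gives:
\begin{equation}
\label{eqn:conjugate}
Y_i^{-1}\big(Y^{\dd}uT_i^{-1}v\big)Y_i=Y_i^{-1}Y_{i+1}Y^{\dd}c.
\end{equation}
The claim is therefore the trace of the equality $Y^{\dd}uT_iv-Y^{\dd}uT_i^{-1}v=zY^{\dd}uv$.
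\end{proof}

\subsection{Commutators}

Fix $\dd\in\Z^n$ and $k\in\Z$. We now work on $n+1$ strands, so $c=T_1\cdots T_n$. Define:
$$
f_i=Y^{(d_1,\dots,d_i,k,d_{i+1},\dots,d_n)}\quad(0\le i\le n),\qquad
L_i=f_{i-1}T_i^{-1}c,\quad R_i=T_i^{-1}f_ic\quad(1\le i\le n).
$$

\begin{proposition}
\label{prop:rel 2}
We have:
$$
e_{(k)}\star e_{\dd}-e_{\dd}\star e_{(k)}=z\sum_{i=1}^n
\begin{cases}
\sum_{a=1}^{k-d_i}e_{(d_1,\dots,d_{i-1},k-a,d_i+a,d_{i+1},\dots,d_n)}&\text{if }k\ge d_i\\
-\sum_{a=1}^{d_i-k}e_{(d_1,\dots,d_{i-1},d_i-a,k+a,d_{i+1},\dots,d_n)}&\text{if }k\le d_i.
\end{cases}
$$
\end{proposition}

\begin{proof}
Move the crossing $T_i^{-1}$ in $R_i$ around the closure, to get $T_iR_iT_i^{-1}=f_icT_i^{-1}$. By \eqref{eqn:slide} this equals $L_{i+1}$ for $i<n$. Altogether:
\begin{equation}
\label{eqn:around}
L_1=f_0T_2\cdots T_n,\qquad T_iR_iT_i^{-1}=L_{i+1}\quad(i<n),\qquad T_nR_nT_n^{-1}=f_nT_1\cdots T_{n-1}.
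\end{equation}
It follows that:
$$
e_{(k)}\star e_{\dd}-e_{\dd}\star e_{(k)}=\tr(L_1)-\tr(R_n)=\sum_{i=1}^n\tr(L_i-R_i)=\sum_{i=1}^n\tr\big((f_{i-1}T_i^{-1}-T_i^{-1}f_i)\,c\big).
$$
It remains to apply Lemma \ref{lem:bernstein} with $d=d_i$ to the $i$-th summand.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Substitute $q^{1-n}e_{(d_1,\dots,d_n)}$ for $\EE_{(d_1,\dots,d_n)}$. Since:
$$
q_1q_2=1,\qquad 1-q_1=q^{-1}z,\qquad q_2-1=qz
$$
relation \eqref{eqn:rel 1} becomes Proposition \ref{prop:rel 1} multiplied by $q^{1-n}$, and relation \eqref{eqn:rel 2} becomes Proposition \ref{prop:rel 2} multiplied by $q^{1-n}$. So the algebra homomorphism is well defined, and it is onto by Proposition \ref{prop:span}. The second assertion follows from \eqref{eqn:products} and \eqref{eqn:natural}. \qed

\section{Application: the trace category}
\label{sec:category}

We now prove Theorem \ref{thm:cat}. By (B), every crossing change of braids comes with an exact triangle:
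\begin{equation}
\label{eqn:triangle}
uT_iv\longrightarrow uT_i^{-1}v\longrightarrow[q\,uv\to q^{-1}uv].
\end{equation}

\subsection{Generators}

In Section \ref{sec:generators}, replace submodules by full subcategories closed under isomorphisms, cones and both shifts. Spans, sums, products and images under $\Tr$ now mean the subcategories so generated. Tensor products and $\Tr$ are exact, so products and images may be computed on generators. In particular the product is associative, and it is cyclic under $\Tr$ by (C).

By \eqref{eqn:triangle}, a subcategory which contains $uv$ contains $uT_iv$ if and only if it contains $uT_i^{-1}v$. Section \ref{sec:generators} used the skein relation three times, and each use follows from this rule:
\begin{itemize}
\item $V_i$ is generated by $\one$ and $T_i^{-1}$: take $u=v=1$.
\item $T_i^2$ lies in $V_i$: take $u=T_i$ and $v=1$.
\item $PV_i=V_iP$: the braids $\beta_d$ and $\beta_k$ of \eqref{eqn:family} are joined by crossing changes whose smoothings lie in $P$.
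\end{itemize}
Finally, $A_1=\CK(\ASBim_n)$ by (A), and its image generates $\Tr(\ASBim_n)$ by (C). The inclusions \eqref{eqn:chain} now prove (a).

\subsection{Exact triangles}

For (b), apply $\Tr$ to the triangle \eqref{eqn:triangle} of the crossing change from $Y^{\dd}uT_iv$ to $Y^{\dd}uT_i^{-1}v$, and use \eqref{eqn:conjugate}.

For (c), put $U_i=T_i\cdots T_1$ and $U_0=1$, and define:
$$
G_0=L_1,\qquad G_i=U_{i-1}^{-1}R_iU_{i-1}\quad(1\le i\le n).
$$
By \eqref{eqn:around}, the traces of $G_0$ and $G_n$ are as claimed, and $G_{i-1}=U_{i-1}^{-1}L_iU_{i-1}$. Take the family \eqref{eqn:family} with $\beta_{d_i}=f_{i-1}T_i^{-1}$ and $\beta_k=T_i^{-1}f_i$. Then $G_{i-1}$ and $G_i$ are the members $j=d_i$ and $j=k$ of the sequence $U_{i-1}^{-1}\beta_jc\,U_{i-1}$, and \eqref{eqn:triangle} maps each member to the next. Composing these maps gives $G_{i-1}\to G_i$ if $k\ge d_i$ and $G_i\to G_{i-1}$ if $k\le d_i$, with the identity if $k=d_i$. The cone of a composition is filtered by the cones of its factors. Their smoothings have traces $\Tr(gY_i^{k+d_i-j}Y_{i+1}^jc)$, which are exactly the $E_{\dd'}$ in the statement. \qed

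\begin{remark}
\label{rem:differential}
By (B), each differential in (c) is given by $x_i-x_{i+1}$ plus a multiple of $\delta$. The left and right actions of polynomials agree on a trace. On $E_{\dd'}$, whose underlying permutation is a cycle, this identifies each $x_i-x_{i+1}$ with a multiple of $\delta$ and gives $(k+d_1+\dots+d_n)\delta=0$, as in the proof of \cite[Lemma 3.19]{GN}. So the differentials vanish if $k+d_1+\dots+d_n\ne0$, or if one sets $\delta=0$ from the start. In the remaining case we make no claim. Vanishing is asserted there too in \cite{GN}, on the grounds that $Y_1\cdots Y_{n+1}$ lies in the Drinfeld center. We could not confirm this, since conjugation by that object shifts each $x_i$ by $\pm\delta$.
\end{remark}

\end{document}
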